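# A short proof that homotopy Gerstenhaber algebras give $F_\infty$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that the formal manifold attached to the cohomology of a $G_\infty$-algebra is canonically an $F_\infty$-manifold, and in particular a cohomology $F$-manifold. We prove each statement by one substitution into the defining equation $\delta^2=0$. A translation of the generators gives the $C_\infty$-structure and all its integrability conditions at once. A two-parameter flow gives the Hertling–Manin identity. We also obtain a closed formula for Merkulov's higher bracket.

## 1. Introduction

We work over a field $k$ of characteristic zero. An *$F$-manifold* [HM] is a manifold with a commutative associative product $\mu=\circ$ on its tangent sheaf such that

$$
\Phi(X,Y;Z,W):=(\mathcal L_{X\circ Y}\mu)(Z,W)-X\circ(\mathcal L_Y\mu)(Z,W)-Y\circ(\mathcal L_X\mu)(Z,W)
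$$

vanishes. Here $(\mathcal L_U\mu)(Z,W)=[U,Z\circ W]-[U,Z]\circ W-Z\circ[U,W]$. Formulas are written for even vector fields and extended by the Koszul sign rule.

**Theorem** (Merkulov [M, Theorems E and B]). *Let $V$ be a $G_\infty$-algebra with cohomology $H$. Let $M$ be the formal graded manifold of $H[2]$, with functions $O$ and vector fields $T$. Then $M$ carries a minimal homological vector field $Q$ and a geometric $C_\infty$-structure $\mu_\bullet$, canonical up to diffeomorphism and isotopy, with the following properties.*

*(i) $[[\mu_\bullet,\mu_\bullet]]=0$. That is, $M$ is an $F_\infty$-manifold.*

*(ii) The product induced by $\mu_2$ on $H(T,\mathcal L_Q)$ is graded commutative, associative and $H(O,Q)$-bilinear, and satisfies $\Phi=0$. That is, $M$ is a cohomology $F$-manifold.*

**Previous work.** The $C_\infty$-structure was first constructed in [M0], for finite-dimensional $H$. In [M, §§3.6–3.10, 4.11] it is obtained from an auxiliary operad and a transfer theorem for that operad. The proof of integrability [M, §4.12] has three steps. It determines how the structure constants transform under coordinate changes, uses a connection to replace Lie words recursively by covariant ones, and expands the $G_\infty$ equations in these words. Already the lowest component has eight extra terms involving $\mu_3$, and the higher correction terms are left implicit. The later accounts [M1, §1.3] and [D] refer back to [M], and I know of no other proof.

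**What is new.** The proof in §§3–4 needs no auxiliary operad, no transformation laws, no covariant Lie words and no calculation with $\mu_3$. It does not assume $\dim H<\infty$. Its only external input is the standard minimal model theorem, which is also the starting point of [M, §4.12]. In §5 we show that our explicit bracket is intrinsic, and in §6 that it gives Merkulov's equations.

**Credit.** The translation in §3 is twisting by the tautological Maurer–Cartan element. See [CL] for the $L_\infty$ case and [DW] for twisting of $G_\infty$-algebras. A relation between the Hertling–Manin identity and commuting flows, of a different type from those in §4, appears in [LPR]. Section 5 uses the Atiyah cocycle of a dg vector bundle [MSX].

## 2. Definitions

Duals carry the linearly compact topology. Free algebras, tensor products and spans are completed, and all maps are continuous. Repeated indices are summed.

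We write the degree $-1$ bracket of a Gerstenhaber algebra in its graded symmetric form $\{f,g\}=(-1)^{|f|}[f\bullet g]$. A *derivation* of a Gerstenhaber algebra is a derivation of both operations. Square brackets denote graded commutators.

### $G_\infty$-structures

Let $y^a$ be a homogeneous topological basis of $H^*[-2]$, and let $G$ be the free unital Gerstenhaber algebra on the $y^a$. It is the symmetric algebra on the free Lie algebra. A *minimal $G_\infty$-structure* on $H$ is a degree one derivation $\delta$ of $G$ such that $\delta^2=0$ and the $\delta y^a$ have no constant or linear terms. An $\infty$-isomorphism is an isomorphism of such pairs $(G,\delta)$.

We use the minimal model theorem for Koszul operads [LV, §§10.3–10.4]: *the cohomology of a $G_\infty$-algebra $V$ has a minimal $G_\infty$-structure that is $\infty$-quasi-isomorphic to $V$, and this structure is unique up to $\infty$-isomorphism.* Fix such a $\delta$.

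Let $I\subset G$ be the ideal generated by all brackets. Then $O=G/I=k[[t]]$, where $t^a$ is the class of $y^a$. Since $\delta I\subset I$, the derivation $\delta$ induces a vector field $Q=Q^a\partial_a$ on $M$. It satisfies $Q^2=0$ and is *minimal*, meaning that it vanishes to second order at the origin.

### Geometric $C_\infty$-structures

Let $\Omega$ be the module of one-forms on $M$. Its basis $x^a$ consists of the differentials of the $t^a$, with $|x^a|=|t^a|$. Let $S$ be the free Gerstenhaber $O$-algebra on $\Omega$, with $O$-bilinear bracket. Let $L\subset S$ be the $O$-span of the Lie words in the $x^a$, and $N$ the span of those of length at least two. Then

$$
L=\Omega\oplus N,\qquad S=\prod_{n\ge0}S^n,\qquad S^n=\operatorname{Sym}^n_OL,\qquad \{S^n,S^{n'}\}\subset S^{n+n'-1}.
$$

A *geometric $C_\infty$-structure* on $(M,Q)$ is a $C_\infty$-structure on $T[-2]$ with $\mu_1=\mathcal L_Q$ and with $\mu_n$ $O$-multilinear for $n\geq2$. We use the usual dual form of this definition: a degree one derivation $d$ of $S$ with

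$$
d|_O=Q,\qquad dx^a=x^b\partial_bQ^a+m^a,\qquad m^a\in N,\qquad d^2=0. \tag{1}
$$

The part of $m^a$ of length $n$ is the transpose of $\mu_n$. In particular,

$$
m^c=\tfrac12\{x^a,x^b\}C^c_{ab}(t)+\cdots,\qquad (X\circ Y)^c=X^aY^bC^c_{ab},
$$

where $\circ=\mu_2$ and $C^c_{ab}$ is graded symmetric in $a,b$. We write $d=\mathcal L_Q+m$, where $m$ is the $O$-linear derivation $x^a\mapsto m^a$.

An *isotopy* is an $O$-linear automorphism $g$ of $S$ with $gx^a\in x^a+N$. It acts by $d\mapsto gdg^{-1}$. This is a $C_\infty$-isomorphism with identity linear part, so isotopic structures lie in the same homotopy class in the sense of [M].

### The higher bracket

Let $\mathcal C$ be the space of $O$-linear derivations of $S$ that send $\Omega$ into $S^2$. Let $\mathcal C_0\subset\mathcal C$ consist of those that send $\Omega$ into $N\cdot N$. Sorting by the lengths of the two Lie words, an element $h\in\mathcal C_0$ is a family of tensors

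$$
h_{i,j}:T^{\otimes i}\otimes T^{\otimes j}\to T,\qquad i,j\ge2.
$$

Write $x\partial=x^b\partial_b$, where $\partial_b$ differentiates the coefficients in $O$. Given a structure (1), define $K,B\in\mathcal C$ by

$$
Kx^a=\tfrac12(x\partial)^2Q^a+(x\partial)m^a,\qquad B=[d,K]. \tag{2}
$$

We show in §5 that $B$ is always a cocycle of the complex $(\mathcal C_0,[d,\cdot\,])$ and that its class is intrinsic. This class is $[[\mu_\bullet,\mu_\bullet]]$; the comparison with [M] is in §6. Thus the $F_\infty$ condition reads

$$
B+[d,h]=0\quad\text{for some }h\in\mathcal C_0. \tag{3}
$$

## 3. Proof of (i): translate the generators

Sort the terms of $\delta y^a$ by their number of factors that are Lie words of length at least two:

$$
\delta y^a=Q^a(y)+m^a(y)+h^a(y)+\cdots. \tag{4}
$$

Here $m^a$ has one such factor, $h^a$ has two, and the omitted terms lie in $I^3$. The displayed argument $y$ refers to the power series coefficients of these factors.

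The Gerstenhaber $O$-algebra $O\otimes G$ has the differential $\Delta=Q\otimes1+1\otimes\delta$. Choose in it the new free generators

$$
x^a=y^a-t^a.
$$

This identifies $O\otimes G$ with $S$. The $t^a$ have zero bracket with everything, so a Lie word of length at least two in the $y^a$ equals the same word in the $x^a$. Only the coefficients in (4) are affected, and

$$
\Delta x^a=Q^a(t+x)-Q^a(t)+m^a(t+x)+h^a(t+x)+\cdots.
$$

There is no term in $S^0$. Hence $\Delta=\Delta_0+\Delta_1+\cdots$, where $\Delta_i$ is a derivation sending $S^n$ to $S^{n+i}$. Taylor's formula gives

$$
\Delta_0x^a=(x\partial)Q^a+m^a,\qquad
\Delta_1x^a=\tfrac12(x\partial)^2Q^a+(x\partial)m^a+h^a.
$$

So $d:=\Delta_0$ has the form required in (1), and $\Delta_1=K+h$, where $h\in\mathcal C_0$ sends $x^a$ to $h^a$. The first two components of $\Delta^2=0$ are

$$
d^2=0,\qquad [d,K+h]=0.
$$

The first says that $d$ is a geometric $C_\infty$-structure. The second is (3).

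**Canonicity.** Write $\bar u\in O$ for the class of $u\in G$. The ideal $J=\prod_{n\ge1}S^n$ is the kernel of the map $O\otimes G\to O$, $f\otimes u\mapsto f\bar u$. As a dg Lie algebra over $(O,Q)$, we have $(L,d)=(J/J^2,\Delta)$. The identification $L/N=\Omega$ sends the class of $1\otimes u-\bar u\otimes1$ to the differential of $\bar u$.

These descriptions involve no choice of generators. An isomorphism of minimal models therefore induces a diffeomorphism of the dg manifolds $(M,Q)$, covered by an isomorphism of the algebras $(L,d)$ which equals the cotangent map modulo $N$. This is a diffeomorphism followed by an isotopy. Canonicity now follows from uniqueness of the minimal model. ∎

## 4. Proof of (ii): substitute a flow

By the $C_\infty$ relations, $\circ$ induces a graded commutative, associative, $H(O,Q)$-bilinear product on $H(T,\mathcal L_Q)$, and isotopies do not change this product.

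It remains to show that $\Phi(X_1,X_2;X_3,X_4)$ is exact for closed homogeneous fields $X_i$. Adjoin graded commuting scalars $\epsilon_i$ with $|\epsilon_i|=-|X_i|$ and $\epsilon_i^2=0$. Put

$$
X=\epsilon_1X_1+\epsilon_2X_2,\qquad Z=\epsilon_3X_3+\epsilon_4X_4.
$$

Since $\Phi$ is graded symmetric in each pair, the coefficient of $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ in $\Phi(X,X;Z,Z)$ is $\pm4\Phi(X_1,X_2;X_3,X_4)$. So it suffices to treat $\Phi(X,X;Z,Z)$ with $X,Z$ closed and of degree zero.

**The identity in coordinates.** Let $\partial_U$ denote componentwise differentiation along $U$, and put $\mu_U=\partial_U\mu$. Then

$$
(\mathcal L_U\mu)(Z,Z)=\mu_U(Z,Z)-\partial_{Z\circ Z}U+2Z\circ\partial_ZU.
$$

Taking $U=X\circ X$ and $U=X$ gives

$$
\Phi(X,X;Z,Z)=P(X,Z,w)-P(Z,X,w),\qquad w=\partial_ZX, \tag{5}
$$

where

$$
P(X,Z,w)=\mu_{X\circ X}(Z,Z)+2Z\circ\mu_Z(X,X)+4Z\circ(X\circ w).
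$$

For a map $\gamma(p,r)$ into $M$, put $F_1=\gamma_p\circ\gamma_p$ and $F_2=\gamma_r\circ\gamma_r$. Here the subscripts $p,r$ denote partial derivatives, and products are taken at the point $\gamma$. By the chain rule, the first variation of $F_2$ when $\gamma$ moves in the direction $F_1$ is $P(\gamma_p,\gamma_r,\gamma_{pr})$. Likewise, that of $F_1$ in the direction $F_2$ is $P(\gamma_r,\gamma_p,\gamma_{pr})$. Thus (5) is the commutator of the flows $\dot\gamma=F_1$ and $\dot\gamma=F_2$.

**The substitution.** Write $\delta=\delta_0+\delta_1+\cdots$, where the derivation $\delta_i$ increases the number of brackets by $i$. Then

$$
\delta_0y^a=Q^a(y),\qquad \delta_1y^c=\tfrac12\{y^a,y^b\}C^c_{ab}(y),
$$

and $\delta^2=0$ gives

$$
\delta_1^2+[\delta_0,\delta_2]=0. \tag{6}
$$

Let $R=O[[p,r]][\alpha,\beta]$, with $p,r$ of degree $0$ and $\alpha,\beta$ of degree $-1$. Give it the bracket

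$$
\{f,g\}=\alpha f_pg_p+\beta f_rg_r.
$$

The Jacobi identity holds because the coefficients are constant. Define a morphism of Gerstenhaber algebras $\phi:G\to R$ by

$$
\phi(y^a)=\gamma^a:=e^{rZ}e^{pX}t^a.
$$

At $p=r=0$ we have $(\gamma,\gamma_p,\gamma_r,\gamma_{pr})=(t,X,Z,w)$. We apply $\phi$ to the two terms of (6).

*First term.* For any morphism $y\mapsto\gamma$ into $R$, the image of $\delta_1y$ is

$$
F(\gamma)=\tfrac12(\alpha F_1+\beta F_2).
$$

Apply this to the morphism $\phi\circ(1+\eta\delta_1)$, where $\eta$ is a new scalar of degree $-1$. We obtain

$$
F(\gamma+\eta F(\gamma))=F(\gamma)+\eta\,\phi(\delta_1^2y).
$$

Since $\alpha^2=\beta^2=0$, only the mixed variations survive:

$$
\eta\,\phi(\delta_1^2y)=\tfrac14\beta\eta\alpha\,P(\gamma_p,\gamma_r,\gamma_{pr})+\tfrac14\alpha\eta\beta\,P(\gamma_r,\gamma_p,\gamma_{pr}).
$$

As $\beta\eta\alpha=\eta\alpha\beta=-\alpha\eta\beta$, equation (5) yields

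$$
\phi(\delta_1^2y)\big|_{p=r=0}=\tfrac14\alpha\beta\,\Phi(X,X;Z,Z). \tag{7}
$$

*Second term.* The fields $X$ and $Z$ commute with $Q$. Hence $\phi\delta_0=Q\phi$ on the generators, and so on all of $G$. Each term of $\delta_2y^a$ contains two brackets, so $\phi(\delta_2y^a)|_{p=r=0}=\alpha\beta v^a$ for an odd vector field $v$. Therefore

$$
\phi([\delta_0,\delta_2]y^a)\big|_{p=r=0}=\alpha\beta\,(Qv^a+v^b\partial_bQ^a)=\alpha\beta\,[Q,v]^a.
$$

Together with (6) and (7), this gives $\Phi(X,X;Z,Z)=-4[Q,v]$. ∎

## 5. The bracket is intrinsic

Now let $d$ be any geometric $C_\infty$-structure. We extend (2) to arbitrary torsion-free connections and prove its invariance.

For $X\in T$, let $\iota_X$ be the $O$-linear derivation of $S$ with $\iota_Xx^a=X^a$. It kills $N$, and checking on generators gives

$$
[\iota_X,d]=\iota_{[X,Q]}. \tag{8}
$$

The decomposition $S^2=\Omega\cdot\Omega\oplus\Omega\cdot N\oplus N\cdot N$ has two consequences.

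* **(a)** An element $\sigma\in\mathcal C$ lies in $\mathcal C_0$ if and only if $[\iota_X,\sigma]=0$ for all $X$. By (8), $\mathcal C_0$ is then a subcomplex of $(\mathcal C,[d,\cdot\,])$.
* **(b)** Let $A_X$ be $O$-linear derivations preserving $L$ and depending tensorially on $X$. If $\iota_YA_Xx^a$ is graded symmetric in $X,Y$, then $A_X=[\iota_X,\sigma]$ for a unique $\sigma\in\mathcal C$ with $\sigma\Omega\subset\Omega\cdot L$. This is polarization of a quadratic form.

By a *connection* we mean a family of derivations $\nabla_X$ of $S$, $O$-linear in $X$, which act by $X$ on $O$, preserve $L$, and induce a torsion-free connection on $L/N=\Omega$. Every torsion-free affine connection on $M$ gives one.

The Atiyah cocycle $[\nabla_X,d]-\nabla_{[X,Q]}$ vanishes on $O$ and is tensorial in $X$. On $L/N$ it is $-\mathcal L_Q\nabla$, which is symmetric because the torsion vanishes. By (b), there is a unique $K^\nabla\in\mathcal C$ with $K^\nabla\Omega\subset\Omega\cdot L$ and

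$$
[\iota_X,K^\nabla]=[\nabla_X,d]-\nabla_{[X,Q]}. \tag{9}
$$

For the coordinate connection, $K^\nabla$ is the $K$ of (2).

**Proposition.** *$B^\nabla=[d,K^\nabla]$ is a cocycle of $\mathcal C_0$. Its class is independent of $\nabla$ and is preserved by diffeomorphisms and isotopies.*

*Proof.* It is closed because $d^2=0$. By (8) and (9),

$$
[\iota_X,B^\nabla]=[\iota_{[X,Q]},K^\nabla]+[d,[\iota_X,K^\nabla]]
=[\nabla_{[X,Q]},d]-[d,\nabla_{[X,Q]}]=0,
$$

since $d$ and $\nabla_{[X,Q]}$ are both odd. So $B^\nabla\in\mathcal C_0$ by (a).

By (b), any other connection has the form $\nabla'_X=\nabla_X+[\iota_X,\sigma]$ with $\sigma\in\mathcal C$ of degree zero. Passing to $\nabla'$ changes the right side of (9) by

$$
[[\iota_X,\sigma],d]-[\iota_{[X,Q]},\sigma]=[\iota_X,[\sigma,d]].
$$

Thus $K^{\nabla'}-K^\nabla-[\sigma,d]\in\mathcal C_0$. Applying $[d,\cdot\,]$ gives $B^{\nabla'}-B^\nabla\in[d,\mathcal C_0]$.

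The construction uses no coordinates, so it commutes with diffeomorphisms. An isotopy $g$ commutes with every $\iota_X$, and $g\nabla g^{-1}$ is again a connection. So $gK^\nabla g^{-1}$ solves (9) for the conjugated data. Solutions of (9) are unique modulo $\mathcal C_0$, so $g$ preserves the class. ∎

In particular, (3) holds for one connection and one representative of the isotopy class if and only if it holds for all of them.

## 6. Comparison with Merkulov's formulation

**The equations.** Merkulov reads off his bracket from $\delta^2y^a$ modulo $I^3$ [M, §4.12]. To compare, take any geometric $C_\infty$-structure and any $h\in\mathcal C_0$ of degree one. Define a derivation $\delta$ by (4), without assuming $\delta^2=0$. The translation of §3 gives

$$
\delta^2y^a=\Delta^2x^a\equiv(B+[d,h])x^a\pmod{J^3}.
$$

Dividing $S$ by the multiplicative ideal generated by $\Omega$ identifies $G$ with $\prod_n\operatorname{Sym}^n_ON$ as a commutative algebra. Since $B+[d,h]\in\mathcal C_0$, we obtain

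$$
\delta^2y^a\equiv(B+[d,h])x^a\pmod{I^3}. \tag{10}
$$

So (3) is exactly his system of equations. In components it reads

$$
B_{i,j}+[m,h]_{i,j}=-\mathcal L_Qh_{i,j}\qquad(i,j\ge2). \tag{11}
$$

Up to normalization, $h_{i,j}$ is his $\mu_{i,j}$. The left side is the tensor he denotes $[\mu_i,\mu_j]^\nabla$, here for the coordinate connection. Each of these tensors is therefore $\mathcal L_Q$-exact, as he asserts. By §5, equations of the same form hold for every torsion-free connection.

**The leading term.** Let $\operatorname{pr}$ be the projection of $S^2$ onto $N\cdot N$. Since $B\in\mathcal C_0$, formula (2) becomes

$$
Bx^a=m^b\partial_bm^a+\operatorname{pr}(Km^a).
$$

The first term is the generating series of the commutators $[\mu_i(X_1,\dots,X_i),\mu_j(Y_1,\dots,Y_j)]$ on coordinate fields. The second term, together with $[m,h]$, gives the "correction terms" of [M] explicitly.

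If $\mu_3=0$, take $h=0$ in (10). Then $\delta_2=0$, so $B_{2,2}$ is $\delta_1^2y$. Formula (7), whose proof did not use that $X,Z$ are closed, identifies it with $\Phi$ up to a nonzero constant. So $B$ extends the Hertling–Manin tensor.

Section 4 uses $\delta^2=0$ only modulo $I^3$. By (10), it therefore also proves that every $F_\infty$-manifold is a cohomology $F$-manifold.

**The choice of complex.** The introduction of [M] places the class in $\mathcal L_Q$-cohomology. For $i+j>4$, however, the left side of (11) involves the lower components of $h$. We moved these terms into the differential to obtain an invariant of $\mu_\bullet$ alone. The following example shows that they cannot be dropped.

Take $H=H^\bullet(S^3)$ with $Q=0$ and its constant product. Let $t$ be the coordinate of degree $2$, let $x$ be its differential, and let $z$ be the differential of the other coordinate. Then $dx=\frac12\{x,x\}$, $dz=\{x,z\}$ and $B=0$.

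Conjugate by the isotopy $e^{tf}$, where $f$ is the $O$-linear derivation with $fx=\{x,z\}$ and $fz=0$. With $u=\{x,\{x,z\}\}\ne0$, the new structure satisfies, up to longer words,

$$
d'x=\tfrac12\{x,x\}+tu+\cdots,\qquad B'x=-\tfrac12\{x,x\}\,u+\cdots.
$$

Thus $B'$ is $[d',\cdot\,]$-exact but not $\mathcal L_Q$-exact.

**Applications.** These follow from the theorem with the same inputs as in [M]. Hochschild cochains of an associative algebra and singular cochains of a space are $G_\infty$-algebras [GV, Ta, V]. The theorem therefore gives [M, Corollary C] and its $F_\infty$ version.

Extended deformations of a complex or symplectic structure are controlled by a dg Gerstenhaber algebra. Since $Q$ is minimal, its formal zero scheme is smooth exactly when $Q=0$. In that case the formal moduli germ is $M$ itself and $H(T,\mathcal L_Q)=T$, so (ii) makes it an $F$-manifold. This is [M, Theorem A], understood on formal germs at smooth points.

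## References

[CL] J. Chuang, A. Lazarev, *L-infinity maps and twistings*, arXiv:0912.1215.

[D] V. Dotsenko, *Algebraic structures of F-manifolds via pre-Lie algebras*, arXiv:1706.07340.

[DW] V. Dolgushev, T. Willwacher, *Operadic twisting – with an application to Deligne's conjecture*, J. Pure Appl. Algebra 219 (2015), 1349–1428.

[GV] M. Gerstenhaber, A. Voronov, *Homotopy G-algebras and moduli space operad*, Int. Math. Res. Notices (1995), 141–153.

[HM] C. Hertling, Yu. Manin, *Weak Frobenius manifolds*, Int. Math. Res. Notices (1999), 277–286.

[LPR] P. Lorenzoni, M. Pedroni, A. Raimondo, *F-manifolds and integrable systems of hydrodynamic type*, arXiv:0905.4054.

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[M] S. Merkulov, *Operads, deformation theory and F-manifolds*, arXiv:math/0210478.

[M0] S. Merkulov, *Frobenius$_\infty$ invariants of homotopy Gerstenhaber algebras I*, arXiv:math/0001007.

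[M1] S. Merkulov, *PROP profile of Poisson geometry*, arXiv:math/0401034.

[MSX] R. Mehta, M. Stiénon, P. Xu, *The Atiyah class of a dg-vector bundle*, arXiv:1502.03119.

[Ta] D. Tamarkin, *Another proof of M. Kontsevich formality theorem*, arXiv:math/9803025.

[V] A. Voronov, *Homotopy Gerstenhaber algebras*, arXiv:math/9908040.
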